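\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NA}{NA}

\begin{document}

\title[Norm attainment by truncation]{Norm attainment of lattice homomorphisms by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bilokopytov, Garc\'ia-S\'anchez, de Hevia, Mart\'inez-Cervantes and Tradacete proved two contrasting theorems on real-valued lattice homomorphisms. On an AM-space all of them attain their norm. On a Banach lattice renormed by means of a strictly positive functional, the only non-zero ones that do so are the coordinate functionals of atoms. We prove each theorem in a few lines from the definitions. The first follows from one explicit recursion. The second follows from a single comparison of norms, which uses no duality theory and works for every strictly monotone norm.
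\end{abstract}

\maketitle

\section{Introduction}

By James' theorem \cite{J}, every non-reflexive Banach space carries a bounded functional which does not attain its norm. In particular, whether all functionals attain their norm does not depend on the choice of an equivalent norm. \smallskip

On a Banach lattice one can ask the same question for the much smaller class of real-valued lattice homomorphisms. Dantas, Mart\'inez-Cervantes, Rodr\'iguez Abell\'an and Rueda Zoca \cite{DMRR} showed that these attain their norm when the norm is order continuous, and found examples on free Banach lattices which do not. Bilokopytov, Garc\'ia-S\'anchez, de Hevia, Mart\'inez-Cervantes and Tradacete \cite{BGHMT} then showed that here the choice of the norm does matter. Our purpose is to give simpler proofs of their two principal results, \cite[Theorems 3.1 and 4.3]{BGHMT}. Apart from the definitions and the easy fact collected in Section \ref{sec:coordinate}, the proofs use only the basic identities of vector lattices. \smallskip

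Section \ref{sec:renorming} deals with the renorming theorem: if $\mu$ is a strictly positive functional, then the only non-zero lattice homomorphisms attaining their norm with respect to $\|\cdot\|_\mu=\|\cdot\|+\mu(|\cdot|)$ are the coordinate functionals of atoms. The proof in \cite{BGHMT} views the homomorphism $x^*$ as an atom of the dual and decomposes $\mu$ along the band it generates. It then computes $\|x^*\|_\mu$ by an approximation argument based on the Riesz--Kantorovich formula, and reads off the value of $\mu$ at a norming vector. A contradiction is reached by splitting that vector and subtracting a piece which lies in $\ker x^*$. We keep the renorming and the idea of subtracting an element of the kernel, and show that the other steps can be omitted: the subtraction lowers the norm without changing the value of $x^*$. The argument produces the atom and its band projection together, and it applies to any strictly monotone norm (Theorem \ref{thm:renorming}). This use of strict monotonicity is akin to its role in uniqueness theorems for best approximation; see \cite{K}. \smallskip

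In Section \ref{sec:AM} we prove that lattice homomorphisms on AM-spaces attain their norm (Theorem \ref{thm:AM}). There are two proofs in \cite{BGHMT}, one of them through free Banach lattices. The other is elementary, and refines the argument of \cite[Theorem 4.1]{DMRR}. It takes running suprema of a maximizing sequence, rescales them, takes running infima, and shows by a chain of lattice inequalities that the result is a Cauchy sequence. We replace these stages with one recursion in which the $n$-th increment lies between $0$ and $2^{-n}u$ \emph{by definition}, for a fixed vector $u$. No Cauchy estimate is then left to prove. The two constructions are compared in Remark \ref{rem:increasing}. \smallskip

The theorem on AM-spaces can also be derived from $M$-ideal theory. The dual of an AM-space is an AL-space, in which every atom spans an $L$-summand, so the kernel of a lattice homomorphism is an $M$-ideal. Now $M$-ideals are proximinal (see \cite{AE} and \cite[Section II.1]{HWW}), and a functional with proximinal kernel attains its norm. On this route the work lies in the proximinality theorem, which has been proved by successive approximation from a ball intersection property \cite{Y} and from the Bishop--Phelps theorem \cite{IL}. Our recursion follows the pattern of successive approximation, with an explicit lattice formula for each step. It uses none of these results.

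\section{Coordinate functionals of atoms}\label{sec:coordinate}

All spaces are real, and our terminology is that of \cite{M}. For a Banach lattice $X$, we write $B_X$ for the closed unit ball and $B_{X_+}$ for its positive part. Two vectors are \emph{disjoint}, written $x\perp y$, if $|x|\wedge|y|=0$. A functional $x^*\in X^*$ is a \emph{lattice homomorphism} if it preserves $\vee$ and $\wedge$. It is then positive and satisfies $x^*(|x|)=|x^*(x)|$. The set of these functionals is denoted by $\Hom(X,\R)$, and $\NA(X,\R)$ is the set of those $x^*\in X^*$ for which $x^*(x)=\|x^*\|$ for some $x\in B_X$. \medskip

A vector $e>0$ is an \emph{atom} if the order interval $[0,e]$ consists of multiples of $e$. Its \emph{coordinate functional} $\lambda_e$ is the lattice homomorphism for which $x\mapsto\lambda_e(x)e$ is the band projection onto $\R e$. In other words, a functional $x^*$ equals $\lambda_e$ exactly when
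\begin{equation}\label{eq:coordinate}
x-x^*(x)e\perp e\qquad\text{for every }x\in X.
\end{equation}
The following fact is contained in \cite[Proposition 2.1]{BGHMT}. We include its proof for completeness.

\begin{prop}\label{prop:coordinate}
If $e$ is an atom of a Banach lattice $X$, then $\lambda_e\in\NA(X,\R)$.
\end{prop}

\begin{proof}
By \eqref{eq:coordinate}, $|x|=|\lambda_e(x)|e+|x-\lambda_e(x)e|\geq|\lambda_e(x)|e$. Hence $|\lambda_e(x)|\leq\|x\|/\|e\|$ for all $x\in X$, with equality at $x=e$.
\end{proof}

\section{Norm attainment under strictly monotone renormings}\label{sec:renorming}

When does the converse of Proposition \ref{prop:coordinate} hold? It is enough that the norm be \emph{strictly monotone}, which means that $0\leq x<y$ implies $\|x\|<\|y\|$. \smallskip

A positive functional $\mu$ on a Banach lattice $X$ is bounded, so
\[
\|x\|_\mu:=\|x\|+\mu(|x|),\qquad x\in X,
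\]
is an equivalent lattice norm. If $\mu$ is \emph{strictly positive}, that is, $\mu(x)>0$ for all $x>0$, then $0\leq x<y$ gives $\|x\|\leq\|y\|$ and $\mu(x)<\mu(y)$. Thus $\|\cdot\|_\mu$ is strictly monotone, and \cite[Theorem 3.1]{BGHMT} is a special case of the next result.

\begin{thm}\label{thm:renorming}
Let $X$ be a Banach lattice with a strictly monotone norm, for instance the norm $\|\cdot\|_\mu$ associated with a strictly positive functional $\mu$. A non-zero $x^*\in\Hom(X,\R)$ attains its norm if and only if it is the coordinate functional of an atom.
\end{thm}

\begin{proof}
One implication is Proposition \ref{prop:coordinate}. For the other, suppose that $x^*$ attains its norm at $w\in B_X$, and put $e:=|w|/\|x^*\|$. Then $e$ is a positive vector of least norm in the hyperplane $H:=\{y\in X: x^*(y)=1\}$.

Given $x\in X$, let $z:=x-x^*(x)e$. Since $x^*(e\wedge|z|)=1\wedge0=0$, we have
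\[
e-(e\wedge|z|)\in H\cap[0,e].
\]
If $e\wedge|z|\neq0$, this vector of $H$ has smaller norm than $e$ by strict monotonicity, which is impossible. So $z\perp e$, and \eqref{eq:coordinate} holds.

Finally, if $x\in[0,e]$, then also $x^*(x)e\in[0,e]$, whence $|z|\leq e$. As $z\perp e$, we get $z=0$, that is, $x=x^*(x)e$. Therefore $e$ is an atom, and $x^*=\lambda_e$ by \eqref{eq:coordinate}.
\end{proof}

We record two applications. The first is due to \cite{BGHMT}, and the second shows that the weaker hypothesis covers new spaces.

\begin{enumerate}[(1)]
\item Let $E$ be $L_\infty[0,1]$ with the norm $\|f\|_\infty+\int_0^1|f|$. Since $E$ has no atoms, none of its non-zero lattice homomorphisms attains its norm. Such homomorphisms exist, because $E$ is lattice isomorphic to a $C(K)$-space. As $E$ is Dedekind complete, this gives the negative answer to the question raised after \cite[Theorem 4.1]{DMRR}. \smallskip

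\item Let $X$ be the $\ell_2$-sum of uncountably many copies of $E$. Each functional on $X$ vanishes on all but countably many summands, so none is strictly positive. Still, $X$ has a strictly monotone norm and no atoms. Hence $\Hom(X,\R)\cap\NA(X,\R)=\{0\}$, although $\Hom(X,\R)$ separates the points of $X$.
\end{enumerate}

\section{Norm attainment on AM-spaces and their renormings}\label{sec:AM}

We now turn to \emph{AM-spaces}, the Banach lattices in which $\|x\vee y\|=\max\{\|x\|,\|y\|\}$ for all $x,y\geq0$. In such a space, taking the supremum with a better vector raises the value of a lattice homomorphism without leaving $B_{X_+}$. This step may be long in norm, so we truncate it.

\begin{thm}[{\cite[Theorem 4.3]{BGHMT}}]\label{thm:AM}
If $X$ is an AM-space, then $\Hom(X,\R)\subset\NA(X,\R)$.
\end{thm}

\begin{proof}
It suffices to consider $x^*\in\Hom(X,\R)$ with $\|x^*\|=1$. Since $x^*(|x|)=|x^*(x)|$, we can choose $u\geq0$ with $x^*(u)=1$, and $y_n\in B_{X_+}$ with $x^*(y_n)\geq1-2^{-n}$ for $n\geq1$. Put $x_0:=0$ and
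\begin{equation}\label{eq:recursion}
x_n:=(x_{n-1}\vee y_n)\wedge(x_{n-1}+2^{-n}u).
\end{equation}
Both terms of the infimum dominate $x_{n-1}$, so $0\leq x_n-x_{n-1}\leq2^{-n}u$. Hence $(x_n)$ converges in norm to some $x\in X$.

By induction, $x_n\in B_{X_+}$ and $x^*(x_n)=1-2^{-n}$. Indeed, the first term in \eqref{eq:recursion} lies in $B_{X_+}$ because $X$ is an AM-space, and $x^*$ takes a value at least $1-2^{-n}$ on the first term and exactly $1-2^{-n}$ on the second. In the limit, $\|x\|\leq1$ and $x^*(x)=1$.
\end{proof}

\begin{rem}\label{rem:increasing}
The same lines prove the criterion \cite[Proposition 4.2]{BGHMT}: on any Banach lattice, a norm-one lattice homomorphism attains its norm as soon as $x^*(y_n)\to1$ for some increasing sequence $(y_n)$ in $B_{X_+}$. After passing to a subsequence we have $x^*(y_n)\geq1-2^{-n}$, and \eqref{eq:recursion} gives $0\leq x_n\leq y_n$, so the AM-property is not needed. In this case the recursion unrolls to
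\[
x_n+2^{-n}u=u\wedge\bigwedge_{k=1}^n\bigl(y_k+2^{-k}u\bigr),
\]
an additive counterpart of the infima $\bigwedge_{k=1}^n y_k/x^*(y_k)$ used in \cite{DMRR} and \cite{BGHMT}.
\end{rem}

Application (1) of Section \ref{sec:renorming} shows that the conclusion of Theorem \ref{thm:AM} can be lost under a lattice renorming. To complete the picture, we check that this happens for every infinite-dimensional $C(K)$-space. The statement and the norm are those of \cite[Proposition 5.1]{BGHMT}, and the verification repeats the comparison made in Theorem \ref{thm:renorming}.

\begin{prop}
For every infinite compact Hausdorff space $K$ there are $t\in K$ and a positive functional $\mu$ on $C(K)$ such that the evaluation $\delta_t$ does not attain its norm with respect to $\|\cdot\|_\mu$.
\end{prop}

\begin{proof}
Take a sequence $(t_n)$ of distinct points of $K$ and an accumulation point $t$ of it. Deleting one term if necessary, we may assume that $t_n\neq t$ for all $n$. Let $\mu:=\sum_n2^{-n}\delta_{t_n}$. If $\delta_t$ attained its norm, some $f\geq0$ would have least $\|\cdot\|_\mu$-norm among the functions with value $1$ at $t$. By continuity, $f(t_m)>0$ for some $m$. Urysohn's lemma gives a continuous $g:K\to[0,1]$ with $g(t)=1$ and $g(t_m)=0$. Then $(fg)(t)=1$ and $\|fg\|_\mu<\|f\|_\mu$, a contradiction.
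\end{proof}

\end{document}
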